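\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}{\noindent Proof.}{\hfill$\Box$\medskip}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Hydrodynamic Limit and Global Well-Posedness for the Tonks--Girardeau Gas with Atom Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study impenetrable bosons on a circle which lose atoms according to the many-body Lindblad equation. Assuming that the gas stays in a generalized Gibbs ensemble, Bouchoule, Doyon and Dubail predicted a nonlinear and nonlocal kinetic equation for its rapidities. We derive this equation on the Euler scale without that assumption. Firstly, for mixtures of Girardeau states with bounded mass and energy per unit length, we show that the quantum trajectories are tight and that all their limits are weak solutions. Secondly, we prove that a solution with continuous positive density is unique among weak solutions, and we construct such solutions globally in time. The hydrodynamic limit follows for all times, both for a class of smooth profiles containing the thermal profiles of every smooth potential, and for all homogeneous profiles of finite energy. The proofs use velocity averaging along quantum trajectories, a Poisson equation for the damped transport operator, and a maximum principle with a corrector.

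\medskip
\noindent{\bf Keywords:} Tonks--Girardeau gas; Lindblad equation; Generalized hydrodynamics; Averaging; Poisson equation; Weak-strong uniqueness

\tableofcontents

\section{Introduction}

The Tonks--Girardeau gas consists of bosons in one dimension with an infinitely strong contact repulsion. It is unitarily equivalent to a gas of free fermions \cite{G}, whose momenta are called rapidities. The rapidities are conserved in the absence of external forces, and their distribution can be measured \cite{W}. The local equilibria of the gas are therefore generalized Gibbs ensembles (GGEs), labelled by an occupation function $f(k)\in[0,1]$. Its large scale motion is described by generalized hydrodynamics \cite{BCDF,CDY}.

In an experiment, atoms escape from the trap. Impenetrable atoms never meet, so the relevant process is the loss of single atoms. On a circle of length $L$, with loss rate $G$, it is modelled by the Lindblad equation
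\begin{equation}\label{L0}
\frac{d\varrho}{d\tau}=-i[H,\varrho]+G\int_0^L\Big(a_z\varrho a_z^*-\frac12\{a_z^*a_z,\varrho\}\Big)dz,
\end{equation}
where $a_z$ is the bosonic annihilation operator.

Lange, Lenar\v{c}i\v{c} and Rosch \cite{LLR} proposed that a weakly dissipative integrable system stays in a GGE with slowly varying parameters. Under this hypothesis, Bouchoule, Doyon and Dubail \cite{BDD} computed the effect of losses on the rapidities. In a slowly varying potential $U$ their prediction reads
\begin{equation}\label{KE}
\partial_tf+k\partial_xf-U'(x)\partial_kf=-f+f^2-(\mathcal Hf)^2-2n|\partial_k|f .
\end{equation}
Here
$$n=\frac1{2\pi}\int_\RR f\,dk,\qquad \mathcal Hf(k)=\frac1\pi\,{\rm p.v.}\!\int_\RR\frac{f(q)}{k-q}dq,\qquad |\partial_k|=\mathcal H\partial_k .$$
They also solved the homogeneous equation explicitly. Bouchoule and Dubail \cite{BD} then argued that losses create $k^{-4}$ tails in the rapidity distribution, which break Tan's relation. Lattice versions of \eqref{KE} were obtained under the same hypothesis in \cite{RRKD}, and the hypothesis was tested numerically in \cite{LADC}.

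Rigorous results are available for systems without losses. They include the hydrodynamics of hard rods \cite{BDS}, the relaxation of free fermions \cite{LR}, and the solvability of the equation of generalized hydrodynamics \cite{HD}. If the lost particles were fermions, the one-body density matrix would satisfy a closed linear equation. The bosonic operator $a_z$, however, carries a Jordan--Wigner string, and no closed equation is available. We know of no earlier derivation of \eqref{KE} from \eqref{L0}, even in the homogeneous case, and of no well-posedness theory for the inhomogeneous equation. This paper provides both.

\subsection*{Convergence to weak solutions}

Our first result is that, when $L\to\infty$ with $GL$ fixed, every limit of the dynamics solves \eqref{KE}. We represent \eqref{L0} by quantum jumps \cite{DCM}, recording the time and the place of each loss. The string and the fermionic annihilation operator are both Gaussian operations (cf.~\cite{Br}), so a Slater determinant remains a Slater determinant along each trajectory. This gives a classical Markov process of finite rank projections.

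The drift of this process is quadratic, and its martingale part is small only after testing. Weak convergence is therefore not enough to identify the limit. We obtain strong convergence by averaging along the fast free motion. This is a stochastic form of the velocity averaging of \cite{GLPS,DL}, which was carried over to the semiclassical Wigner equation by Golse and M\"oller \cite{GM}. All the bounds it needs follow from the fact that the energy decreases along every trajectory.

\subsection*{Well-posedness and hydrodynamic limit}

The limits obtained in this way are not known to satisfy an $L^2$ energy inequality, and their density need not be bounded. Moreover, the density multiplies the highest derivative in the loss term. To prove uniqueness in so large a class, we measure the difference of two solutions with a weight that solves a Poisson equation for the damped transport operator. The weight has the hypoelliptic scaling familiar from \cite{B}.

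It remains to construct one global solution with continuous positive density. We write the loss term as a minimum of linear expressions, which yields upper and lower barriers. We then prove an oscillation estimate by Silvestre's maximum principle method \cite{S}. That method gives no information in the variable $x$, and we supply it through a corrector, in the spirit of \cite{PSV}. H\"older estimates for related kinetic equations were proved by De Giorgi's method in \cite{IS,St}; we do not use them.

Together, these results give the hydrodynamic limit for all times. We do not treat finite repulsion or the regime $GL\to\infty$. For inhomogeneous profiles outside condition {\bf A4} below, such as trapped ground states, we prove only subsequential convergence and conditional uniqueness.

\medskip
Section 2 contains the setting and the statements. Section 3 proves convergence to weak solutions, Section 4 proves well-posedness, and Section 5 combines the two. Two computations are deferred to the Appendix. The letter $C$ denotes positive constants, not necessarily the same at each occurrence, which do not depend on $\ep$.

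\section{Main results}
\subsection{Main framework}

Let $\TT=\RR/\mathbb Z$. We put $\ep=1/L\le1$ and $\kappa=1/(GL)$, and use the variables $x=z/L\in\TT$ and $t=G\tau$. Let $h=-\frac{\ep^2}2\partial^2+U$. The Hamiltonian $H_N$ on $L^2_{\rm sym}(\TT^N)$ is defined by the quadratic form of $\sum_jh_j$ on the $H^1$ functions which vanish whenever $x_i=x_j$ for some $i\ne j$. For $\varrho=\bigoplus_N\varrho_N$, equation \eqref{L0} becomes
\begin{equation}\label{L1}
\partial_t\varrho_N=-\frac{i\kappa}{\ep}[H_N,\varrho_N]-N\varrho_N+(N+1)\Tr_{N+1}\varrho_{N+1},
\end{equation}
where $\Tr_{N+1}$ is the trace over the last particle. We understand \eqref{L1} in Duhamel form. It has a unique solution when the particle number is bounded, and the solution map extends by linearity and continuity.

Replacing $(\ep,U)$ by $(\kappa\ep,\kappa^2U)$ reduces any fixed $\kappa$ to $1$. We take $\kappa=1$ except in Theorem \ref{T4}.

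Let $\mathfrak h_N$ be the space of functions on $\RR$ with $u(a+1)=(-1)^{N-1}u(a)$, with the norm of $L^2(0,1)$. Let $\mathscr P_N$ be the set of orthogonal projections of rank $N$ in $\mathfrak h_N$ whose range lies in $H^1_{\rm loc}$. If $u_1,\dots,u_N$ is an orthonormal basis of the range of $\gamma\in\mathscr P_N$, then $\gamma$ has the continuous kernel $\gamma(a,b)=\sum_ju_j(a)\overline{u_j(b)}$. With $\mathfrak s(a)=\sgn\sin\pi a$, the \emph{Girardeau state}
$$\Psi_\gamma(x_1,\dots,x_N)=\frac1{\sqrt{N!}}\prod_{i<j}\mathfrak s(x_j-x_i)\,\det\big(u_i(x_j)\big)$$
is a unit vector of $L^2_{\rm sym}(\TT^N)$, determined by $\gamma$ up to a phase.

When $\gamma(z,z)>0$, we set $v_z=\gamma(\cdot,z)/\sqrt{\gamma(z,z)}$ and
\begin{equation}\label{jump}
\gamma^{(z)}(a,b)=\gamma(a,b)-v_z(a)\overline{v_z(b)},\qquad
\gamma^z(a,b)=\mathfrak s(a-z)\gamma^{(z)}(a,b)\mathfrak s(b-z).
\end{equation}
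The \emph{quantum trajectory} $\gamma_t$ is the Markov process in $\bigcup_N\mathscr P_N$ which follows $i\ep\partial_t\gamma=\kappa[h,\gamma]$ between jumps, and jumps from $\gamma$ to $\gamma^z$ at rate $\gamma(z,z)dz$, $z\in\TT$. Lemma \ref{traj} shows that $\EE|\Psi_{\gamma_t}\rangle\langle\Psi_{\gamma_t}|$ solves \eqref{L1}. We study the local kernel and the density,
$$g^\ep(t,x,y)=\ep\gamma_t\Big(x+\frac{\ep y}2,x-\frac{\ep y}2\Big),\qquad n^\ep(t,x)=g^\ep(t,x,0).$$
Both are $1$-periodic in $x$. We regard $g^\ep$ as a random element of
$$\mathscr X_T=C\big(\RR_y;L^2((0,T)\times\TT)\big),$$
with the topology of locally uniform convergence in $y$.

Functions denoted by $f$ and $g$ are always related by
$$g(y)=\frac1{2\pi}\int_\RR f(k)e^{iky}dk .$$
Then $n=g(0)$ and $\int_0^\infty g(y)e^{-iky}dy=\frac12(f-i\mathcal Hf)$. Hence \eqref{KE} is the Fourier transform of
\begin{equation}\label{GE}
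\partial_tg=i\partial_x\partial_yg-iyU'g+B(g),
\end{equation}
where
$$B(g)(y)=-g(y)-2|y|n\,g(y)+2\sgn(y)\int_0^yg(s)g(y-s)ds .$$

\begin{definition}\label{def}
A function $g$ on $(0,T)\times\TT\times\RR$ with $g(t,x,-y)=\overline{g(t,x,y)}$ is a weak solution with initial value $g_0$ if
$$\mathop{\rm ess\,sup}_{0<t<T}\Big(\|g(t)\|_{L^2_xH^1_y}+\|g(t)\|_{L^6_xL^2_y}+\|n(t)\|_{L^3}\Big)<\infty,$$
and for every $\varphi\in C_c^\infty([0,T)\times\TT\times\RR)$,
\begin{equation}\label{weak}
\iint g_0\varphi(0)+\int_0^T\!\!\iint\Big[g\big(\partial_t\varphi+i\partial_x\partial_y\varphi-iyU'\varphi\big)+B(g)\varphi\Big]=0 .
\end{equation}
\end{definition}

We use the following conditions.

\medskip\noindent{\bf A1.} $U\in C^2(\TT)$ and $U\ge0$.

\medskip\noindent{\bf A2.} The initial state is $\EE|\Psi_{\gamma_0}\rangle\langle\Psi_{\gamma_0}|$ for a random projection $\gamma_0=\gamma_0^\ep$. There is a constant $K$ such that $\PP\big(\ep\Tr[(1+h)\gamma_0]\le K\big)\to1$ as $\ep\to0$.

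\medskip\noindent{\bf A3.} There is a deterministic $f_0$ with $0\le f_0\le1$ and $(1+k^2)f_0\in L^1(\TT\times\RR)$ such that $\iint g^\ep(0)\varphi\to\iint g_0\varphi$ in probability for every $\varphi\in C_c^\infty(\TT\times\RR)$.

\medskip\noindent{\bf A4.} $f_0\in C^2(\TT\times\RR)$, and there are $c_0,\beta,C>0$ such that
$$c_0e^{-\beta k^2}\le f_0\le1,\qquad |f_0|+|\nabla f_0|+|\nabla^2f_0|\le C(1+k^2)^{-2}.$$

\begin{remark}
The sign of $U$ in {\bf A1} is a normalization. Condition {\bf A2} bounds the mass and the energy per unit length, the trace being taken in the form sense. Condition {\bf A3} asks only for weak convergence, so local equilibrium is not assumed even at time zero. Condition {\bf A4} concerns the limiting profile alone.
\end{remark}

\begin{example}\rm
(i) For $U=0$, the Hamiltonian has a basis of Girardeau eigenstates with orbitals $e^{ik_jx/\ep}$. Their rapidities $k_j$ are distinct points of $2\pi\ep(\mathbb Z+\frac{N-1}2)$, and $g^\ep(0)=\ep\sum_je^{ik_jy}$. Thus {\bf A2} and {\bf A3} hold if $\ep\sum_j(1+k_j^2)$ is bounded and $\ep\sum_j\delta_{k_j}\to f_0\,dk/2\pi$. Ground states give $f_0=1_{\{|k|\le\pi n_0\}}$, and random choices of the $k_j$ give GGEs.

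(ii) The grand canonical Gibbs state in a smooth potential $U_0$, which may differ from $U$, is also a mixture of Girardeau eigenstates. The local Weyl law gives its profile $f_0=(1+e^{(k^2/2+U_0-\mu)/\vartheta})^{-1}$. This satisfies {\bf A4} at every temperature $\vartheta>0$.
\end{example}

\subsection{Convergence to weak solutions}

\begin{theorem}\label{T1}
Assume {\bf A1}--{\bf A3} and let $T>0$. Along any sequence $\ep\to0$, the laws of $g^\ep$ are tight in $\mathscr X_T$. Every limit law is concentrated on weak solutions with initial value $g_0$ which satisfy
$$0\le f\le1,\qquad \iint k^2f(t,x,k)\,dk\,dx\le4\pi K\quad\text{for a.e. }t .$$
\end{theorem}

\begin{remark}
Convergence in $\mathscr X_T$ contains the GGE hypothesis. Along a trajectory, the rescaled fermionic correlation functions near $x$ are the determinants
$$\det\big[g^\ep\big(t,x+\ep(y_i+y_j')/2,\;y_i-y'_j\big)\big].$$
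If $g^\ep\to g$ in $\mathscr X_T$, they converge in measure in $(t,x)$ to $\det[g(t,x,y_i-y_j')]$. These are the correlation functions of the GGE with occupation function $f(t,x,\cdot)$.
\end{remark}

\subsection{Well-posedness and hydrodynamic limit}

\begin{theorem}\label{T2}
Assume {\bf A1} and let $T>0$.

(i) If a weak solution has a density which is continuous and strictly positive on $[0,T]\times\TT$, then it is the only weak solution with its initial value.

(ii) If $f_0$ satisfies {\bf A4}, such a solution exists. Its transform $f$ is continuous and satisfies $C_T^{-1}e^{-\beta k^2}\le f\le\min\{1,C_T(1+k^2)^{-2}\}$.
\end{theorem}

\begin{theorem}\label{T3}
Assume {\bf A1}--{\bf A4}, and let $g$ be the solution given by Theorem \ref{T2}. For every $T>0$, we have $g^\ep\to g$ in probability in $\mathscr X_T$. Moreover, for every $\varphi\in C_c^\infty(\TT\times\RR)$,
\begin{equation}\label{unif}
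\sup_{t\le T}\Big|\iint\big(g^\ep(t)-g(t)\big)\varphi\Big|\to0\quad\text{in probability}.
\end{equation}
\end{theorem}

For a homogeneous gas no smoothness is needed, and the losses may also be much slower than $1/L$.

\begin{theorem}\label{T4}
Let $U=0$ and $\kappa=\kappa_\ep$ with $\inf_\ep\kappa_\ep>0$. Assume {\bf A2} and {\bf A3}, with $f_0$ independent of $x$ and of density $n_0>0$. For $t>0$ put $p=1-e^{-t}$ and
\begin{equation}\label{explicit}
f(t,k)=\re\frac{(1-p)W}{1-pW},\qquad W=\frac1\pi\int_\RR\frac{f_0(q)\,dq}{2n_0p+i(k-q)},
\end{equation}
and let $f(0)=f_0$. Then $g^\ep\to g$ in probability in $\mathscr X_T$ for every $T$. For every bounded continuous $\psi$,
\begin{equation}\label{rap}
\sup_{t\le T}\Big|\ep\Tr\big[\psi(-i\ep\partial)\gamma_t\big]-\frac1{2\pi}\int_\RR\psi(k)f(t,k)dk\Big|\to0\quad\text{in probability}.
\end{equation}
If $f_0$ has compact support and $V$ is the variance of the probability density $f_0/(2\pi n_0)$, then
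\begin{equation}\label{tail}
\lim_{|k|\to\infty}k^4f(t,k)=4n_0^2Ve^{-t}(1-e^{-t}).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{explicit} is the solution found in \cite{BDD}, and tails of the form \eqref{tail} were predicted in \cite{BD}. The new statement is that the many-body dynamics converges to this solution. If the bound in {\bf A2} holds almost surely, we may take expectations in \eqref{rap}. This gives the convergence of the rapidity distribution of the solution of \eqref{L1}.
\end{remark}

\section{Proof of convergence to weak solutions}

We first justify the jump process and derive pathwise bounds. We then prove the averaging estimate and tightness, and finally identify the limits. Replacing $\gamma_0$ by $0$ on an event of vanishing probability, we may assume that $\ep\Tr[(1+h)\gamma_0]\le K$ almost surely. We write $\|\cdot\|_R$ for the norm of $L^2(\TT\times(-R,R))$.

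\subsection{A priori estimates}

\begin{lemma}\label{traj}
The process $\gamma_t$ is well defined, and $\EE|\Psi_{\gamma_t}\rangle\langle\Psi_{\gamma_t}|$ solves \eqref{L1}. Along every trajectory, $\Tr\gamma_t$ and $\Tr h\gamma_t$ are nonincreasing.
\end{lemma}

\begin{proof}
Multiplication by $\prod_{i<j}\mathfrak s(x_j-x_i)$ is unitary from the antisymmetric part of $\mathfrak h_N^{\otimes N}$ onto $L^2_{\rm sym}(\TT^N)$. It identifies the antisymmetric $H^1$ functions with the form domain of $H_N$, and it carries $\sum_jh_j$ to $H_N$ \cite{G}. So between jumps $\Psi_{\gamma_t}$ follows the Schr\"odinger evolution, up to a phase. The two traces are constant there.

Let $\gamma\in\mathscr P_N$ and $\gamma(z,z)>0$. The vector $v_z$ is a unit vector in the range of $\gamma$. Every $u$ in this range satisfies $u(z)=\sqrt{\gamma(z,z)}\langle v_z,u\rangle$. Choose the basis so that $u_N=v_z$. Then $u_1,\dots,u_{N-1}$ vanish on $z+\mathbb Z$.

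Hence the functions $\mathfrak s(\cdot-z)u_j$, $j<N$, are orthonormal in $\mathfrak h_{N-1}$, lie in $H^1_{\rm loc}$, and have the same energies as the $u_j$. It follows that $\gamma^z\in\mathscr P_{N-1}$ and
$$\Tr h\gamma^z=\Tr h\gamma-\langle v_z,hv_z\rangle\le\Tr h\gamma .$$
Expanding the determinant gives $\sqrt N\Psi_\gamma(\cdot,z)=\sqrt{\gamma(z,z)}\,\Psi_{\gamma^z}$ up to a phase. If $\gamma(z,z)=0$, then $\Psi_\gamma(\cdot,z)=0$. Therefore
$$N\Tr_N|\Psi_\gamma\rangle\langle\Psi_\gamma|=\int_\TT\gamma(z,z)|\Psi_{\gamma^z}\rangle\langle\Psi_{\gamma^z}|dz .$$
The total jump rate is $\Tr\gamma=N$. Conditioning on the time and place of the last jump now gives the Duhamel form of \eqref{L1}.
\end{proof}

In the rest of this subsection $a=x+\ep y/2$ and $b=x-\ep y/2$, so that $da\,db=\ep\,dx\,dy$. We often omit the time variable.

\begin{lemma}\label{apriori}
Almost surely, for all $t$ and all intervals $J$ of length at most $1/\ep$,
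$$\|g^\ep\|^2_{L^2(\TT\times J)}\le K,\qquad\|\partial_yg^\ep\|^2_{L^2(\TT\times J)}\le2K,\qquad\|n^\ep\|_{L^3}^3\le18K .$$
\end{lemma}

\begin{proof}
By Lemma \ref{traj}, the Hilbert--Schmidt norms satisfy
$$\ep\|\gamma\|_{HS}^2=\ep N\le K,\qquad \ep^3\|\partial_a\gamma\|^2_{HS}=\ep^3\|\partial_b\gamma\|_{HS}^2\le2K .$$
Since $\partial_yg^\ep=\frac{\ep^2}2(\partial_a-\partial_b)\gamma$, the first two bounds follow by a change of variables.

For the third we argue as in \cite{EF}. The function $u=\gamma(\cdot,z)$ satisfies $u(z)=\|u\|^2=\gamma(z,z)$ and $|u(z)|^2\le\|u\|^2+2\|u\|\|u'\|$. Hence
$$\gamma(z,z)^3\le2\gamma(z,z)+8\|\partial_a\gamma(\cdot,z)\|^2 .$$
We integrate in $z$ and multiply by $\ep^3$.
\end{proof}

Let $|y|\le1/(2\ep)$, and let $I\subset\TT$ be the image of the segment between $a$ and $b$. By \eqref{jump}, a loss at $z$ changes $g^\ep$ by
\begin{equation}\label{J}
J^z(x,y)=-\ep v_z(a)\overline{v_z(b)}-2\ep1_I(z)\gamma^{(z)}(a,b).
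\end{equation}
Let $\tilde{\mathcal N}(dt,dz)$ be the point measure of the losses minus its compensator $\gamma_t(z,z)dz\,dt$. Since $\partial_a^2-\partial_b^2=2\ep^{-1}\partial_x\partial_y$, we have, in the sense of distributions,
\begin{equation}\label{SDE}
dg^\ep=\big(i\partial_x\partial_yg^\ep-iU_\ep g^\ep+D^\ep\big)dt+\int_\TT J^z_{t-}\,\tilde{\mathcal N}(dt,dz).
\end{equation}
Here $U_\ep=(U(a)-U(b))/\ep$ and $D^\ep=\int_\TT\gamma(z,z)J^zdz$. Using $\gamma^2=\gamma$ and substituting $z=b+\ep s$, we find
\begin{align}
D^\ep(x,y)=-g^\ep(x,y)-2\sgn(y)\int_0^y\Big[&g^\ep(x,y)\,n^\ep\big(x+\ep(s-\tfrac y2)\big)\nonumber\\
&-g^\ep\big(x+\tfrac{\ep s}2,y-s\big)\,g^\ep\big(x-\tfrac{\ep(y-s)}2,s\big)\Big]ds.\label{D}
\end{align}

\begin{lemma}\label{coeff}
Let $1\le R\le1/(2\ep)$, and let $\varphi$ be supported in $\{|y|\le R\}$ with $|\varphi|\le1$. Almost surely, for all $t$,
\begin{gather}
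\|U_\ep g^\ep\|_R+\|D^\ep\|_R\le CR,\qquad\int_\TT\gamma(z,z)\|J^z\|_R^2dz\le CR,\label{c1}\\
\int_\TT\gamma(z,z)\Big|\iint J^z\varphi\Big|^2dz\le C\ep R^3.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $U_\ep g^\ep$ follows from $|U_\ep|\le C|y|$. Put
$$\omega(a)=\int_{|z-a|<\ep R}\gamma(z,z)dz=\int_{-R}^Rn^\ep(a+\ep s)ds .$$
Then $\|\omega\|_{L^3}\le CR$. Since $\gamma^{(z)}$ is a projection,
\begin{equation}\label{proj}
\int_0^1|\gamma^{(z)}(a,b)|^2db=\gamma^{(z)}(a,a)\le\gamma(a,a).
\end{equation}
By the Cauchy--Schwarz inequality,
$$\Big|\int_I\gamma(z,z)\gamma^{(z)}(a,b)dz\Big|^2\le\omega(a)\int_{|z-a|<\ep R}\gamma(z,z)|\gamma^{(z)}(a,b)|^2dz .$$
Integrating in $b$ by \eqref{proj}, and then in $a$, we get $\|D^\ep+g^\ep\|_R^2\le4\int n^\ep\omega^2\le CR^2$.

The second term of \eqref{J} vanishes unless both $a$ and $b$ lie within distance $\ep R$ of $z$. So \eqref{proj} gives
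$$\|J^z\|_R^2\le2\ep+8\ep\omega(z),\qquad\Big|\iint J^z\varphi\Big|\le2\ep R+4\ep R\sqrt{\omega(z)} .$$
The remaining bounds follow from $\ep\gamma(z,z)=n^\ep(z)$ and $\int n^\ep(1+\omega)\le CR$.
\end{proof}

\subsection{The averaging estimate}

A hat denotes the Fourier coefficient in $x$, with frequency $\xi\in2\pi\mathbb Z$. Let $\Pi_\Xi$ be the projection onto the frequencies $|\xi|>\Xi$. In \eqref{SDE}, the mode $\xi$ is transported in $y$ at speed $\xi$. A high mode therefore spends little time in a bounded range of $y$.

\begin{lemma}\label{aver}
If $1\le r\le\Xi^{1/3}\le1/(4\ep)$, then
$$\EE\int_0^T\|\Pi_\Xi g^\ep(t)\|_r^2dt\le C_T\,r\,\Xi^{-1/3}.$$
\end{lemma}

\begin{proof}
Let $R=\Xi^{1/3}$ and $S=D^\ep-iU_\ep g^\ep$. The times $t\le R/\Xi$ contribute at most $KR/\Xi$. For $t>R/\Xi$, $|\xi|>\Xi$ and $0<s<R/|\xi|$, integration of \eqref{SDE} along characteristics gives
\begin{align*}
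\hat g^\ep(t,\xi,y)={}&\hat g^\ep(t-s,\xi,y-\xi s)+\int_{t-s}^t\hat S\big(u,\xi,y-\xi(t-u)\big)du\\
&+\int_{t-s}^t\!\int_\TT\hat J^z_{u-}\big(\xi,y-\xi(t-u)\big)\tilde{\mathcal N}(du,dz)\\
=:{}&I_1+I_2+I_3 .
\end{align*}
For $|y|<r$, all the $y$-arguments lie in $(-2R,2R)$. We take $\EE|I_j|^2$, integrate over $t$ and $|y|<r$, average over $s\in(0,R/|\xi|)$, and sum over $|\xi|>\Xi$. Denote the results by $\mathscr I_j$.

In the first term, $|\xi|s$ is uniformly distributed on $(0,R)$. By Fubini's theorem and Lemma \ref{apriori},
$$\mathscr I_1\le\frac{2r}R\,\EE\int_0^T\|g^\ep\|_{2R}^2dt\le C_T\frac rR .$$
By the Cauchy--Schwarz inequality and \eqref{c1},
$$\mathscr I_2\le\frac{R^2}{\Xi^2}\,\EE\int_0^T\|S\|^2_{2R}dt\le C_T\frac{R^4}{\Xi^2}.$$
By the isometry for compensated integrals and \eqref{c1},
$$\mathscr I_3\le\frac R\Xi\,\EE\int_0^T\!\!\int_\TT\gamma_t(z,z)\|J_t^z\|_{2R}^2dz\,dt\le C_T\frac{R^2}\Xi .$$
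The claim follows from the choice of $R$.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{tight}
Along any sequence $\ep\to0$, the laws of $g^\ep$ are tight in $\mathscr X_T$.
\end{lemma}

\begin{proof}
Fix $r\ge1$ and $\Xi\ge r^3$, let $\ep$ be small, and put $u^\ep=(1-\Pi_\Xi)g^\ep$. By Lemma \ref{apriori}, $\|\partial_yu^\ep\|_r\le C$ and $\|\partial_x\partial_yu^\ep\|_r\le C\Xi$. Hence \eqref{SDE} and \eqref{c1} give
$$\EE\|u^\ep(t)-u^\ep(s)\|_r^2\le C_{T,r,\Xi}|t-s| .$$
So the averages of $u^\ep$ over the cells of a fine grid in $(t,y)$ approximate $u^\ep$ in mean square, uniformly in $\ep$. These averages lie in a bounded subset of a finite dimensional space. Since $\Xi$ is arbitrary, Lemma \ref{aver} shows that $g^\ep$ is tight in $L^2((0,T)\times\TT\times(-r,r))$.

By Lemma \ref{apriori}, we also have $\|g^\ep(t,\cdot,y)-g^\ep(t,\cdot,y')\|^2_{L^2}\le2K|y-y'|$ for $|y-y'|\le1$. Under this bound, convergence in $L^2$ for every $r$ implies convergence in $\mathscr X_T$.
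\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{tight} and Skorokhod's theorem, it suffices to consider a sequence with $g^\ep\to g$ almost surely in $\mathscr X_T$.

\medskip\noindent{\bf Step 1:} We prove the bounds. By lower semicontinuity, Lemma \ref{apriori} gives $g\in L^\infty_tL^2_xH^1_y$ and $n\in L^\infty_tL^3_x$.

Let $u\in C_c(\RR)$. Testing $0\le\gamma_t\le1$ on the function $u((\cdot-x)/\ep)$ gives, for small $\ep$,
$$0\le\iint\overline{u(s)}u(s')\,g^\ep\big(t,x+\ep(s+s')/2,s-s'\big)ds\,ds'\le\|u\|_{L^2}^2 .$$
We pass to the limit for a countable dense set of $u$. For a.e. $(t,x)$, convolution with $g(t,x,\cdot)$ is then an operator between $0$ and $1$. This means that $0\le f\le1$. Hence $\int|g|^2dy=\frac1{2\pi}\int f^2dk\le n$, which gives the bound in $L^6_xL^2_y$.

Next,
$$\int_\TT\big(n^\ep-\re g^\ep(\cdot,y)\big)dx=\ep\Tr\big[\big(1-\cos(-i\ep y\partial)\big)\gamma\big]\le Ky^2 .$$
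In the limit this reads $\iint(1-\cos ky)f\le2\pi Ky^2$. We divide by $y^2$ and let $y\to0$. Fatou's lemma gives the energy bound.

\medskip\noindent{\bf Step 2:} We identify the equation. Test \eqref{SDE} with $\varphi\in C_c^\infty([0,T)\times\TT\times\RR)$. By \eqref{c2}, the martingale term has variance $O(\ep)$. By {\bf A3}, the quantity
$$\iint g_0\varphi(0)+\int_0^T\!\!\iint\Big[g^\ep\big(\partial_t\varphi+i\partial_x\partial_y\varphi-iU_\ep\varphi\big)+D^\ep\varphi\Big]$$
therefore tends to $0$ in probability. By \eqref{D}, this statement concerns only the law of $g^\ep$.

The set $\{g(\cdot,\cdot,y):|y|\le r\}$ is compact in $L^2((0,T)\times\TT)$, so small translations in $x$ act on it uniformly continuously. Hence each factor in \eqref{D} converges in $L^2((0,T)\times\TT)$, uniformly for $|s|\le|y|\le r$. It follows that
\begin{equation}\label{Dconv}
D^\ep\to B(g)\quad\text{in }L^1((0,T)\times\TT\times(-r,r)).
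\end{equation}
Also $U_\ep\to yU'$ locally uniformly. So \eqref{weak} holds almost surely for a countable dense set of $\varphi$, and then for all $\varphi$. \hfill$\Box$

\section{Proof of well-posedness}

Subsections \ref{s41} and \ref{s42} prove Theorem \ref{T2}(i). There, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\TT\times\RR)$, and functions of $(\xi,y)$ act as Fourier multipliers in $x$. The remaining subsections prove Theorem \ref{T2}(ii).

\subsection{The Poisson equation}\label{s41}

Fix $c>0$. For $\lambda\ge1$ put $\Lambda_\lambda=\lambda+|y|+|\xi|^{1/2}$ and
$$\Phi(\xi,y)=\int_0^\infty\exp\Big(-\lambda s-c\int_0^s|y+\xi u|du\Big)ds .$$

\begin{lemma}\label{poisson}
The function $\Phi$ solves
\begin{equation}\label{PE}
(\lambda+c|y|-\xi\partial_y)\Phi=1 .
\end{equation}
With $C$ depending only on $c$,
\begin{equation}\label{Pb}
C^{-1}\Lambda_\lambda^{-1}\le\Phi\le C\Lambda_\lambda^{-1},\qquad|\partial_\xi\Phi^{1/2}|\le C\Lambda_\lambda^{-5/2}.
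\end{equation}
Moreover, uniformly for $a$ in compact subsets of $C(\TT)$,
\begin{equation}\label{comm}
\sup_y\,(\lambda+|y|)^{1/2}\big\|[\Phi^{1/2}(\cdot,y),a]\big\|_{L^2(\TT)\to L^2(\TT)}\to0\quad\text{as }\lambda\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The integrand $e$ satisfies $\xi\partial_ye=\partial_se+(\lambda+c|y|)e$. Integration in $s$ gives \eqref{PE}.

All norms on the affine functions on $[0,1]$ are equivalent. Hence $\int_0^s|y+\xi u|du$ is comparable to $|y|s+|\xi|s^2$. This gives the two-sided bound on $\Phi$, and also $|\partial_\xi\Phi|\le C\int_0^\infty s^2e\,ds\le C\Lambda_\lambda^{-3}$. Thus \eqref{Pb} holds.

Given $\eta>0$, use Fej\'er means to write $a=a_1+a_2$, where $\|a_2\|_\infty\le\eta$ and $\sum_\xi|\xi||\hat a_1(\xi)|\le C_\eta$. This can be done uniformly on a compact set. By \eqref{Pb} and Young's convolution inequality, the commutator has norm at most
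$$C\,C_\eta(\lambda+|y|)^{-5/2}+C\eta(\lambda+|y|)^{-1/2}.$$
This proves \eqref{comm}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(i)}\label{s42}

Let $\tilde g$ be a weak solution with continuous positive density $\tilde n$. Let $g$ be any weak solution with the same initial value. Put $w=g-\tilde g$ and $\nu=n-\tilde n$. Then
\begin{equation}\label{diff}
\partial_tw-i\partial_x\partial_yw=Y:=S_1+S_2-(1+iyU'+2\tilde n|y|)w,
\end{equation}
where
$$S_1=-2|y|\nu g,\qquad S_2=2\sgn(y)\int_0^yw(s)(g+\tilde g)(y-s)ds .$$

\noindent{\bf Step 1:} We estimate the sources. By H\"older's inequality and Definition \ref{def},
$$\|\nu g\|\le C\|\nu\|_{L^3},\qquad\sup_y\|S_2(\cdot,y)\|_{L^{3/2}}\le C\|w\| .$$
We have $H^{1/6}(\TT)\subset L^3(\TT)$, and by duality $L^{3/2}(\TT)\subset H^{-1/6}(\TT)$. Since $\Lambda_\lambda^{-2}\le(1+|\xi|)^{-1/3}(\lambda+|y|)^{-4/3}$, we obtain
\begin{equation}\label{src}
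\|\Lambda_\lambda^{-1}(S_1+S_2)\|\le C\|\nu\|_{L^3}+C\lambda^{-1/6}\|w\|,\qquad
\|\Lambda_1^{-1}Y\|\le C\big(\|\nu\|_{L^3}+\|w\|\big).
\end{equation}
Extend $w$ and $Y$ by zero to $t<0$. For each $\xi$, the function $\hat w(\cdot,\xi,\cdot)$ then belongs to $H^1_{\rm loc}$ in $(t,y)$, and it solves $(\partial_t+\xi\partial_y)\hat w=\hat Y$.

\medskip\noindent{\bf Step 2:} We bound $w$ in terms of $\nu$. Take $c=4\min\tilde n$ in Lemma \ref{poisson}, and put $E=\langle\Phi w,w\rangle$. Then $E(0)=0$, and \eqref{PE} gives
$$E'=\langle(\xi\partial_y\Phi)w,w\rangle+2\re\langle\Phi Y,w\rangle
=-\|w\|^2+\lambda E+c\langle|y|\Phi w,w\rangle+2\re\langle\Phi Y,w\rangle .$$
To justify this identity, we first derive it for one frequency with a cutoff in $y$. We can then remove the cutoff and sum over $\xi$, because $\xi\partial_y\Phi$ is bounded and $\Phi Y\in L_t^\infty L^2$.

Let $v=\Phi^{1/2}w$. We commute $\Phi^{1/2}$ with $\tilde n(t,\cdot)$ and with $U'$. By \eqref{Pb} and \eqref{comm},
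\begin{align*}
2\re\big\langle\Phi(iyU'+2\tilde n|y|)w,w\big\rangle&\ge4\langle\tilde n|y|v,v\rangle-o(1)\|w\|^2\\
&\ge c\langle|y|\Phi w,w\rangle-o(1)\|w\|^2,
\end{align*}
where $o(1)\to0$ as $\lambda\to\infty$, uniformly in $t$. With \eqref{src}, this yields
$$E'\le\lambda E-(1-o(1))\|w\|^2+C\|\nu\|_{L^3}\|w\| .$$
We fix $\lambda$ large. Young's inequality and Gronwall's lemma give, for all $\tau\le T$,
\begin{equation}\label{e1}
\int_0^\tau\|w\|^2dt\le C\int_0^\tau\|\nu\|_{L^3}^2dt .
\end{equation}

\noindent{\bf Step 3:} We bound $\nu$ in terms of $w$ and $Y$. The norms $\|g(t,\cdot,y)\|_{L^2}$ and $\|\tilde g(t,\cdot,y)\|_{L^2}$ are bounded uniformly in $(t,y)$. So $\hat Y(t,0,y)=-\hat w(t,0,y)+O(|y|)$. Letting $y\to0$ gives $\partial_t\hat\nu(t,0)=-\hat\nu(t,0)$, and hence $\hat\nu(t,0)=0$.

For $\xi\ne0$, let $s_0=\min\{\tau,|\xi|^{-1/2}\}$ and
$$A_\xi=\int_0^\tau\!\!\int_\RR\big(|\hat w|^2+|\Lambda_1^{-1}\hat Y|^2\big)(t,\xi,y)\,dy\,dt .$$
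Integration along characteristics gives
$$\hat\nu(t,\xi)=\hat w(t-s,\xi,-\xi s)+\int_0^s\hat Y(t-u,\xi,-\xi u)du,\qquad0<s\le s_0 .$$
On $|y|\le|\xi|s_0$ we have $\Lambda_1\le3|\xi|^{1/2}$. By the Cauchy--Schwarz inequality, the squared $L^2(0,\tau)$ norm of the integral is therefore at most $9s_0A_\xi$.

If $s_0=\tau$, we take $s=\tau$, and the first term vanishes. Otherwise we average over $s\in(0,s_0)$, and the first term contributes at most $(s_0|\xi|)^{-1}A_\xi=s_0A_\xi$. In both cases
$$\int_0^\tau|\hat\nu(t,\xi)|^2dt\le Cs_0A_\xi\le C\tau^{1/3}|\xi|^{-1/3}A_\xi .$$
We multiply by $|\xi|^{1/3}$ and sum over $\xi$. By $H^{1/6}\subset L^3$, \eqref{src} and \eqref{e1},
$$\int_0^\tau\|\nu\|_{L^3}^2dt\le C\tau^{1/3}\int_0^\tau\|\nu\|_{L^3}^2dt .$$
For small $\tau$ we conclude that $\nu=0$ on $(0,\tau)$, and then $w=0$ there by \eqref{e1}. The constants are uniform on $[0,T]$, so finitely many repetitions give $w=0$ on $(0,T)$. \hfill$\Box$

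\subsection{Construction of the approximate solutions}

For $\sigma>0$, let $P_\sigma(v)=\sigma/(\pi(\sigma^2+v^2))$. For a function $f\ge0$ of $k$ with density $n\in(0,\infty)$, define
\begin{align*}
W_\sigma f(k)&=\frac1\pi\int_\RR\frac{f(k-v)}{\sigma+iv}dv,\\
\Gamma_\sigma f(k)&=\min_{c\in\mathbb C}\int_\RR P_\sigma(v)f(k-v)|1-c(\sigma+iv)|^2dv .
\end{align*}
The map $\Gamma_\sigma$ preserves order and is positively homogeneous. The minimum is attained at $c=W_\sigma f(k)/(2n)$, so that
\begin{equation}\label{Gam}
\Gamma_\sigma f=P_\sigma*f-\frac\sigma{2n}|W_\sigma f|^2,\qquad P_\sigma*f=\re W_\sigma f .
\end{equation}
Let $\psi_R(k)=4(1+k^2/R^2)^{-2}$. In Subsection \ref{app1} we prove that
\begin{equation}\label{bar}
\Gamma_\sigma\psi_R\le(1+\sigma/R)\psi_R,\qquad\Gamma_\sigma e^{-\beta k^2}\ge(1-C_\beta\sigma)e^{-\beta k^2}.
\end{equation}

Put $\mathcal T=\partial_t+k\partial_x-U'\partial_k$. For $0<\delta\le1/2$ we consider the equation
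\begin{equation}\label{approx}
\mathcal Tf=\frac{\Gamma_\sigma f-f}\delta+2f^2-f,\qquad\sigma=2\delta n(t,x),\qquad f(0)=f_0 .
\end{equation}

\begin{lemma}\label{exist}
Under {\bf A1} and {\bf A4}, equation \eqref{approx} has a continuous solution $f^\delta$ on $[0,T]\times\TT\times\RR$ which is $C^1$ along the characteristics of $\mathcal T$. With $C_T$ independent of $\delta$,
\begin{equation}\label{two}
C_T^{-1}e^{-\beta k^2}\le f^\delta\le\min\{1,C_T(1+k^2)^{-2}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R(t)=R_0e^{(2+\|U'\|_\infty)t}$ and
$$\overline f=\min\{1,\psi_{R(t)}\},\qquad\underline f=c_0\exp\big(-(1+2C_\beta R(T))t-\beta(k^2+2U)\big).$$
We choose $R_0\ge1$ so large that $\underline f(0)\le f_0\le\overline f(0)$. Let $\mathscr C$ be the set of continuous $f$ with $\underline f\le f\le\overline f$. For $f\in\mathscr C$ we have $C_T^{-1}\le n\le R(t)$, and so $\sigma\le2\delta R(t)$.

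Write \eqref{approx} as
$$(\mathcal T+1+\delta^{-1})f=\mathcal F(f):=\delta^{-1}\Gamma_\sigma f+2f^2 .$$
Let $f\in\mathscr C$. By \eqref{Gam}, $\Gamma_\sigma f\le u-\delta u^2\le1-\delta$, where $u=P_\sigma*f\in[0,1]$. Together with \eqref{bar}, this gives
$$\big(\delta^{-1}-2C_\beta R(T)\big)\underline f\le\mathcal F(f)\le\min\big\{1+\delta^{-1},\,(4+\delta^{-1})\psi_{R(t)}\big\}.$$
We have $\overline f=\psi_{R(t)}$ exactly when $|k|\ge R(t)$. In that region
$$\mathcal T\psi_R\ge\big(2R'/R-2\|U'\|_\infty\big)\psi_R\ge3\psi_R .$$
Also $\mathcal T(k^2+2U)=0$. Hence, almost everywhere on each characteristic,
$$(\mathcal T+1+\delta^{-1})\underline f\le\mathcal F(f)\le(\mathcal T+1+\delta^{-1})\overline f .$$
So the Duhamel map of the equation sends $\mathscr C$ into itself.

For fixed $\delta$, the parameter $\sigma$ stays in a compact subset of $(0,\infty)$. Convolution with $P_\sigma$ or $\partial_\sigma P_\sigma$ preserves the decay $(1+k^2)^{-1}$. The operators $W_\sigma$ and $\partial_\sigma W_\sigma$ turn it into the decay $(1+k^2)^{-1/2}$. By \eqref{Gam}, $\mathcal F$ is thus Lipschitz on $\mathscr C$ for the norm $\sup_{x,k}(1+k^2)|f|$ at each time. The Picard iteration therefore converges.
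\end{proof}

\subsection{The oscillation estimate}

By \eqref{Gam}, the approximate solutions satisfy a linear equation of the form
\begin{equation}\label{lin}
\mathcal Du:=\big(\partial_t+k\partial_x+b(t,x)\partial_k\big)u=\mathcal Iu+a,\qquad\mathcal Iu=\frac{P_{2\delta n(t,x)}*u-u}\delta .
\end{equation}
In this subsection $u$ is bounded and continuous, $b$ is Lipschitz, $n$ is continuous, and
$$|b|\le C_0,\qquad C_0^{-1}\le n\le C_0 .$$
The source $a$ is bounded and continuous, except possibly for a jump at one time, where we take its left limit. The equation holds along characteristics, with left derivatives. Constants depend only on $C_0$. Let
$$Q_r=[-r,0]\times[-r^2,r^2]\times[-r,r].$$

\begin{lemma}\label{osc}
There are $M\ge2$ and $\theta,\eta\in(0,1)$ with the following property. Let $\delta\le1$ and $|a|\le\eta$. Suppose that $|u|\le1$ on $Q_{2M}$, and that
$$\int_{|q|>2M}\big(|u(t,x,q)|-1\big)_+\frac{dq}{q^2}\le\eta\qquad\text{for }-1\le t\le0,\ |x|\le M .$$
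Then $\osc_{Q_{1/2}}u\le2-\theta/4$.
\end{lemma}

\begin{proof}
Let $\ell\ge16$ be large and $M=\ell^3$. Fix a smooth probability density $\chi_1$ supported in $[1,2]$, and put $\chi(k)=\chi_1(k/M)/M$.

The jump kernel of $\mathcal I$ is $\frac{2n}\pi(4\delta^2n^2+(k-q)^2)^{-1}$. For $|k|\le\ell$ it is at least $\theta\chi(q)$, where $\theta=1/(CM)$. For a smooth function $\varphi$ of $k$,
\begin{equation}\label{Ib}
|\mathcal I\varphi(k)|\le C\int_\RR|\varphi(k+v)+\varphi(k-v)-2\varphi(k)|\frac{dv}{v^2}.
\end{equation}

\noindent{\bf Step 1:} We construct the corrector. For $-1\le t\le0$ and $|x|\le\ell^2$, put $m(t,x)=\int u\chi\,dk\in[-1,1]$. Replacing $u$ by $-u$ if necessary, we may assume that $\int_{-1}^{-1/2}m(s,0)ds\le0$. With $\tilde\chi=\chi/k$, define
$$Z(t,x)=\int_{-1}^t\big(1-m(s,0)\big)ds+\int_0^x\!\!\int_\RR u(t,x',k)\tilde\chi(k)\,dk\,dx' .$$
The last term is at most $\ell^2/M=1/\ell$ in absolute value, and $|\partial_xZ|\le1/M$. Testing \eqref{lin} with $\tilde\chi$ gives
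$$\partial_t\int u\tilde\chi\,dk+\partial_xm=\int\big(bu\tilde\chi'+u\,\mathcal I\tilde\chi+a\tilde\chi\big)dk .$$
By \eqref{Ib}, $|\mathcal I\tilde\chi|\le CM^{-1}(M^2+k^2)^{-1}$. So the right-hand side is $O(1/M)$. Integrating in $x$, we find that
\begin{equation}\label{Z}
|Z|\le3,\qquad|\mathcal DZ-(1-m)|\le C/\ell\quad\text{for }|k|\le\ell .
\end{equation}

\noindent{\bf Step 2:} We apply the maximum principle. Let $\phi=\phi_0(x/\ell^2)\phi_0(k/\ell)$, where $0\le\phi_0\le1$ is smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. By \eqref{Ib}, $|\mathcal D\phi|+|\mathcal I\phi|\le C/\ell$. We claim that
$$w:=u+\theta Z\phi-\frac\theta{16}(t+2)\le1\quad\text{on }[-1,0]\times[-\ell^2,\ell^2]\times[-2M,2M].$$
Suppose that the maximum exceeds $1$. At a maximum point, $Z\phi>1/16$. Hence $t>-1$, $|x|<\ell^2$ and $|k|<\ell$, and so $\mathcal Dw\ge0$ there.

At this point we split the integral defining $\mathcal Iw$ at $|q|=2M$. In the inner part the integrand is nonpositive and the kernel is at least $\theta\chi$. Also $w\le u$ for $|q|\ge\ell$. Thus
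$$\mathcal Iw\le-\theta(1-m)+C\eta .$$
Using \eqref{lin} and \eqref{Z}, we obtain
\begin{align*}
0\le\mathcal Dw&=\mathcal Iw+a+\theta\phi\,\mathcal DZ+\theta Z(\mathcal D\phi-\mathcal I\phi)-\frac\theta{16}\\
&\le-\theta(1-m)(1-\phi)+C\eta+\frac{C\theta}\ell-\frac\theta{16}.
\end{align*}
The last line is negative if we first choose $\ell$ large and then $\eta$ small. This proves the claim.

On $Q_{1/2}$ we have $\phi=1$ and $Z\ge7/16$. Therefore $u\le1+\theta/8-7\theta/16\le1-\theta/4$ there.
\end{proof}

For $z_0=(t_0,x_0,k_0)$, let $Q_r(z_0)=\{(t_0+t,x_0+tk_0+x,k_0+k):(t,x,k)\in Q_r\}$.

\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$ with the following property. Suppose that $0\le u\le1$ solves \eqref{lin} for all $t\le T$, and that $|a|\le A$ with $A\ge1$. Then, for all $r>0$ and all $z_0$ with $t_0\le T$,
$$\osc_{Q_r(z_0)}u\le C\big(A(r+\delta)\big)^\alpha .$$
\end{lemma}

\begin{proof}
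Choose $\alpha$ so small that
$$2-\theta/4\le2(4M)^{-\alpha},\qquad\int_{|q|>2M}2\big((2|q|)^\alpha-1\big)\frac{dq}{q^2}\le\eta .$$
Let $r_j=\eta A^{-1}(4M)^{-j}$ for $j\in\mathbb Z$. It suffices to show that
\begin{equation}\label{ind}
\osc_{Q_{r_j}(z_0)}u\le2(4M)^{-\alpha j}\qquad\text{whenever }r_j\ge\delta .
\end{equation}
This is clear for $j\le0$. Suppose it holds up to $j\ge0$, and that $r_{j+1}\ge\delta$. Put $r=r_j/(2M)$ and
$$\tilde u(t,x,k)=(4M)^{\alpha j}\big(u(t_0+rt,\,x_0+rtk_0+r^2x,\,k_0+rk)-c_j\big).$$
The function $\tilde u$ solves \eqref{lin} with $\delta/r\le1$ in place of $\delta$. Its source is bounded by $(4M)^{\alpha j}rA\le\eta$.

We choose $c_j$ as the midpoint of the range of $u$ on $Q_{r_j}(z_0)$. Then $|\tilde u|\le1$ on $Q_{2M}$. Let $2d\le2$ be the oscillation of $\tilde u$ on $Q_{2M}$. If $d\le(4M)^{-\alpha}$, then \eqref{ind} already holds for $j+1$. Otherwise, the induction hypothesis gives $|\tilde u|\le2(4M)^{\alpha i}-d$ on $Q_{2M(4M)^i}$ for $i\ge1$. Hence
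$$(|\tilde u(t,x,q)|-1)_+\le2\big((2|q|)^\alpha-1\big)+1-(4M)^{-\alpha}\qquad\text{for }|q|>2M .$$
The additional term $1-(4M)^{-\alpha}$ also tends to zero with $\alpha$. After decreasing $\alpha$ once more, independently of $j$, the tail hypothesis of Lemma \ref{osc} holds. That lemma gives $\osc_{Q_{1/2}}\tilde u\le2(4M)^{-\alpha}$. Since $r/2=r_{j+1}$, this is \eqref{ind} for $j+1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(ii)}

Extend $f^\delta$ by $f_0$ to $t<0$. It solves \eqref{lin} with $b=-U'$. By \eqref{two}, the constant $C_0$ can be chosen independently of $\delta$. For $t\le0$, the source is bounded uniformly in $\delta$, by {\bf A4} and \eqref{Ib}. For $t>0$ it equals
$$a=-|W_\sigma f^\delta|^2+2(f^\delta)^2-f^\delta .$$

Let $A=1+\sup|a|$, which is finite for each $\delta$. We have $0\le\re W_\sigma f^\delta\le1$ and
$$|{\rm Im}\,W_\sigma f^\delta(k)|\le\frac1\pi\int_0^\infty|f^\delta(k-v)-f^\delta(k+v)|\frac{v\,dv}{\sigma^2+v^2}.$$
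The ranges $v<\delta$ and $v>1$ contribute $O(1)$, since $\sigma$ is comparable to $\delta$ and \eqref{two} holds. By Lemma \ref{holder}, the remaining range contributes at most
$$C\int_0^1\min\{1,(Av)^\alpha\}\frac{dv}v\le C(1+\log A).$$
Hence $A\le C(1+\log A)^2$. So $A$ is bounded uniformly in $\delta$.

Lemma \ref{holder} and the Arzel\`a--Ascoli theorem now give a sequence $\delta\to0$ along which $f^\delta$ converges locally uniformly to a continuous $f$. This limit satisfies \eqref{two}. By that bound, the convergence holds in $L^1_k\cap L^2_k$, uniformly in $(t,x)$. So the density of $f$ is continuous and positive, and $g$ has the bounds required in Definition \ref{def}.

In the variable $y$, the operator $\mathcal I$ is multiplication by $(e^{-2\delta n^\delta|y|}-1)/\delta$, which tends to $-2n|y|$ locally uniformly. Also $W_\sigma f^\delta\to f-i\mathcal Hf$ in $L^2_k$. Hence the source tends to $-f+f^2-(\mathcal Hf)^2$ in $L^1$. Passing to the limit in \eqref{approx} gives \eqref{weak}. \hfill$\Box$

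\section{Proof of the hydrodynamic limit}

\subsection{Proof of Theorem \ref{T3}}

By Theorems \ref{T1} and \ref{T2}, every limit law of $g^\ep$ is the Dirac mass at $g$. So $g^\ep\to g$ in probability in $\mathscr X_T$.

Now test \eqref{SDE} with a time independent $\varphi$. The initial term converges by {\bf A3}. The drift converges in $L^1(0,T)$, in probability, by \eqref{Dconv}. The supremum of the martingale tends to zero by \eqref{c2} and Doob's inequality. This proves \eqref{unif}. \hfill$\Box$

\subsection{Proof of Theorem \ref{T4}}

In Subsection \ref{app2} we prove \eqref{tail}, and we show that \eqref{explicit} defines a weak solution with density $n_0e^{-t}$. By Theorem \ref{T2}(i), it is the only weak solution. Passing to subsequences, we may assume that $\kappa_\ep$ has a limit in $(0,\infty]$.

Suppose first that the limit is finite. Replacing $\ep$ by $\kappa_\ep\ep$ reduces the problem to $\kappa=1$, and it replaces $g^\ep(t,x,y)$ by $\kappa_\ep g^\ep(t,x,\kappa_\ep y)$. This scaling maps homogeneous weak solutions to homogeneous weak solutions. It preserves {\bf A2}, with another constant, and {\bf A3}, with the rescaled profile. So the proof of Theorem \ref{T3} applies.

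Suppose next that $\kappa_\ep\to\infty$. The only change in \eqref{SDE} is a factor $\kappa_\ep$ in front of $i\partial_x\partial_y$. Lemmas \ref{apriori} and \ref{coeff} are unchanged. The proof of Lemma \ref{aver} applies with $\kappa_\ep\xi$ in place of $\xi$. It now controls the frequencies with $\kappa_\ep|\xi|>\Xi$, which for small $\ep$ are all the nonzero ones. Tightness follows as before, and every limit is independent of $x$. For test functions independent of $x$ the transport term vanishes. So the proof of Theorem \ref{T1} shows that every limit is a weak solution.

In both cases $g^\ep\to g$, and \eqref{unif} holds for $\varphi=\varphi(y)$. If $\psi(k)=\int\varphi(y)e^{iky}dy$, then
$$\ep\Tr[\psi(-i\ep\partial)\gamma_t]=\iint g^\ep(t)\varphi .$$
This gives \eqref{rap} for a dense set of $\psi$ in $C_0(\RR)$. The two measures in \eqref{rap} have uniformly bounded masses and second moments. Hence \eqref{rap} extends to all bounded continuous $\psi$. \hfill$\Box$

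\section{Appendix}

\subsection{Proof of \eqref{bar}}\label{app1}

For the first inequality, scaling reduces us to $R=1$. Choose $c=(1+\sigma+ik)^{-1}$ in the definition of $\Gamma_\sigma$. Then $1-c(\sigma+iv)=c(1+i(k-v))$. Since $P_\sigma*P_1=P_{1+\sigma}$,
$$\Gamma_\sigma\psi_1(k)\le4|c|^2\int_\RR\frac{P_\sigma(v)\,dv}{1+(k-v)^2}=\frac{4(1+\sigma)}{((1+\sigma)^2+k^2)^2}\le(1+\sigma)\psi_1(k).$$

For the second inequality we may assume $\sigma\le1$. The minimizer $c$ is bounded uniformly in $(\sigma,k)$, because a Gaussian has an integrable Fourier transform. Let $F(v)=e^{-\beta(k-v)^2}|1-c(\sigma+iv)|^2$. Then
\begin{align*}
\frac{F(v)+F(-v)}2\ge\sqrt{F(v)F(-v)}&=e^{-\beta k^2}e^{-\beta v^2}\big|(1-c\sigma)^2+c^2v^2\big|\\
&\ge e^{-\beta k^2}\big(1-C\sigma-C\min\{v^2,1\}\big).
\end{align*}
We integrate against $P_\sigma$ and use $\int P_\sigma(v)\min\{v^2,1\}dv\le C\sigma$. \hfill$\Box$

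\subsection{The homogeneous solution}\label{app2}

We check that the solution of \cite{BDD} belongs to the class of Definition \ref{def}. For ${\rm Im}\,\zeta<0$, let $F_0(\zeta)=\int_0^\infty g_0(y)e^{-i\zeta y}dy$. Then $2F_0(k-i\sigma)=W_\sigma f_0(k)$, so that $0\le\re2F_0\le1$. Put $\zeta_t=\zeta-2in_0p$ and
$$F(t,\zeta)=\frac{e^{-t}F_0(\zeta_t)}{1-2pF_0(\zeta_t)} .$$
The denominator has modulus at least $e^{-t}$. With $n=n_0e^{-t}$, direct computation gives
\begin{equation}\label{ric}
\partial_tF=-F-2in\,\partial_\zeta F+2F^2,\qquad i\zeta F-n=\frac{e^{-t}\big(i\zeta_tF_0(\zeta_t)-n_0\big)}{1-2pF_0(\zeta_t)}.
\end{equation}

Since $g_0\in H^1(\RR)$, both $F_0$ and $i\zeta F_0-n_0$ belong to the Hardy space $H^2$ of the lower half-plane. Hence $F$ and $i\zeta F-n$ belong to it as well, uniformly for $t\le T$. By the Paley--Wiener theorem, $F(t,\zeta)=\int_0^\infty g(t,y)e^{-i\zeta y}dy$, where $g(t)$ is bounded in $H^1(0,\infty)$ and $g(t,0)=n$. We extend $g$ by $g(t,-y)=\overline{g(t,y)}$.

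The first identity in \eqref{ric} is the Laplace transform of $\partial_tg=B(g)$ on $y>0$. The equation for $y<0$ follows by conjugation. So $g$ is a weak solution, and its transform $f=2\re F$ is \eqref{explicit}.

Finally, let $\mu(dq)=f_0(q)dq/(2\pi n_0)$ and $A(q)=(2n_0p+i(k-q))^{-1}$. Then $W=2n_0\int A\,d\mu$ and $\re A=2n_0p|A|^2$. Hence
\begin{align*}
f(t,k)&=\frac{(1-p)(\re W-p|W|^2)}{|1-pW|^2}\\
&=\frac{2n_0^2p(1-p)}{|1-pW|^2}\iint(q-q')^2|A(q)|^2|A(q')|^2\mu(dq)\mu(dq').
\end{align*}
If $\mu$ has compact support, then $W\to0$ and $k^2|A|^2\to1$ uniformly on the support as $|k|\to\infty$. This proves \eqref{tail}. \hfill$\Box$

\end{document}
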